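# On non-termination of minimal upset resolutions for tame persistence modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every tame multiparameter persistence module has a finite resolution by finite direct sums of upset modules. Miller conjectured that such a resolution can be chosen to be minimal. In this paper, we disprove this conjecture in four or more parameters, over every field. We construct a tame module of pointwise dimension at most three which has minimal upset resolutions, none of which terminates. The result holds for both discrete and real parameters, and it remains true if interval modules are allowed as summands. By duality, the conjecture on minimal downset resolutions fails as well.

## 1. Introduction

Persistence modules over $\mathbb Z^n$ and $\mathbb R^n$ are the basic algebraic objects of multiparameter persistent homology [CZ09]. Modules arising from continuous data are rarely finitely generated, so their free resolutions are infinite objects. Miller introduced the class of *tame* modules as a replacement for the finitely generated ones. His syzygy theorem [Mil20a] states that a tame module has a finite resolution by finite direct sums of indicator modules of upsets, and dually for downsets. A single upset can carry infinitely many generators, and this is what makes the resolution finite.

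These resolutions usually have redundant generators. A theory of generators and cogenerators for tame modules is developed in [Mil17, Mil20b], and it leads to minimal covers, hulls and presentations. Taking minimal covers of successive kernels gives a minimal resolution. However, the syzygy theorem does not say whether this process can be made to stop. This is the subject of the following conjecture, from the concluding sections of [Mil17, Mil20b].

**Conjecture 1.1** (Miller). Every tame $\mathbb R^n$-persistence module has a finite minimal upset resolution and a finite minimal downset resolution.

Several finiteness results are known for other kinds of resolutions. For instance, finitely presented modules over grids have finite resolutions relative to interval modules [BDHS25]; see [BBH23] for the general framework. Those resolutions consist of approximations, whose generators need not be minimal, and they do not decide Conjecture 1.1.

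The aim of this paper is to give a counterexample. Our main result is the following.

**Theorem 1.2.** *Let $k$ be any field, let $n\ge 4$, and let $P$ be $\mathbb Z^n$ or $\mathbb R^n$. There is a tame submodule $M$ of the constant $P$-persistence module $k^3$ with the following properties.*

(a) *$M$ has a minimal upset resolution.*

(b) *No minimal upset resolution of $M$ is finite.*

The difficulty is that minimal upset covers are far from unique. At each step, one may distribute the generators among finitely many upsets in many ways, and all of these choices have to be excluded. We do this by combining two observations.

- A finite resolution colors $P$ with finitely many colors, according to the summands that contain a given point. We construct a set of generators in $\mathbb Z^4$ such that every finite coloring is periodic along some long string of generators and their joins (Proposition 3.5).
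- Along such a string, a minimal cover is forced, and its kernel has the same shape as the module it covers (Proposition 4.3).

The first observation uses known ideas from graph coloring. These are the on-line lower bound for coloring forests [Bea76, GL88], the passage from an on-line game to a single graph [KW17], and the chromatic number of line digraphs [HE72]. Related examples of large chromatic number in small order dimension appear in [KN91, CPST09]. The computation in the second observation is close to the combinatorial Gale transform of [MOST14].

At the end of the paper, we deduce the corresponding results for interval and downset resolutions, and a quantitative statement for finitely presented modules.

**Notation.** Throughout, $k$ is a field and $P$ is $\mathbb Z^n$ or $\mathbb R^n$ with the product order. We write $x\vee y$ for the coordinatewise maximum, and $\langle\,\cdots\rangle$ for the linear span.

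## 2. Preliminaries

In this section, we fix our definitions and collect basic properties of minimal covers.

### 2.1. Tame persistence modules

A *$P$-persistence module* is a functor from $P$ to $k$-vector spaces. It is *tame* if it is isomorphic to the pullback of a pointwise finite dimensional module along an order-preserving map from $P$ to a finite poset.

For a convex subset $I\subseteq P$, let $k[I]$ be the indicator module of $I$. It has value $k$ on $I$ and $0$ elsewhere, with identity maps inside $I$. If $I$ is an upset, we call $k[I]$ an *upset module*.

**Definition 2.1.** An *arrangement module* is a family of subspaces $K(x)$, $x\in P$, of a fixed finite dimensional vector space, such that $K(x)\subseteq K(y)$ for $x\le y$ and only finitely many distinct subspaces occur. Its structure maps are the inclusions.

An arrangement module is tame, since $x\mapsto K(x)$ is an order-preserving map to a finite poset of subspaces. We regard a finite sum $F=\bigoplus_{\lambda\in\Lambda}k[U_\lambda]$ of upset modules as an arrangement module by setting
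$$F(x)=\langle \varepsilon_\lambda \mid x\in U_\lambda\rangle\subseteq k^\Lambda,$$
where $(\varepsilon_\lambda)$ is the standard basis.

Any two elements of $P$ have an upper bound. Hence a morphism from $F$ to an arrangement module sends each $\varepsilon_\lambda$ to a vector that does not depend on $x\in U_\lambda$. In particular, its kernel is again an arrangement module.

### 2.2. Minimal upset covers

**Definition 2.2.** An *upset cover* of a module $K$ is a surjection $\pi\colon F\to K$, where $F$ is a finite direct sum of upset modules. It is *minimal* if no proper tame submodule of $F$ is mapped onto $K$.

A *minimal upset resolution* of $M$ is a sequence of minimal upset covers $\pi_j\colon F_j\to K_j$ for $j\geq 0$, where $K_0=M$ and $K_{j+1}=\ker\pi_j$. It is *finite* if $K_j=0$ for some $j$.

**Remark 2.3.** Miller expresses minimality through his top and socle functors, and his conditions imply ours. By Nakayama's lemma in the form of [Mil20b], a morphism of tame modules is surjective if and only if it is surjective on all tops. Therefore a cover inducing isomorphisms on tops is minimal in the sense of Definition 2.2.

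It is also shown in [Mil20b] that an inclusion of tame modules is an essential extension if and only if it is dense on socles. We treat essential extensions in Corollary 4.5. These facts are used only to compare definitions, and none of the proofs below depends on them.

Minimality has the following local consequence.

**Lemma 2.4.** *Let $\pi\colon F=\bigoplus_{\lambda\in\Lambda}k[U_\lambda]\to K$ be a minimal upset cover of an arrangement module, and let $p\in P$. Suppose that there are pairwise incomparable points $x_1,\dots,x_r\le p$ and non-zero vectors $a_1,\dots,a_r$ such that*
$$K(x)=\langle a_t\mid x_t\le x\rangle\qquad\text{for all }x\le p.$$
*Then each $x_t$ lies in $U_\lambda$ for exactly one index $\lambda=\lambda(t)$, and*
$$F(x)=\langle \varepsilon_{\lambda(t)}\mid x_t\le x\rangle\qquad\text{for all }x\le p.$$

*Proof.* Choose $f_t\in F(x_t)$ mapping to $a_t$, and put
$$F'(x)=\begin{cases}\langle f_t\mid x_t\le x\rangle&\text{if }x\le p,\\ F(x)&\text{otherwise.}\end{cases}$$
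The set $\{x\mid x\not\le p\}$ is an upset, so $F'$ is a submodule of $F$. It takes finitely many values, and it is mapped onto $K$. Thus $F'=F$ by minimality.

Since the points $x_t$ are pairwise incomparable, we obtain $F(x_t)=\langle f_t\rangle$. This space is one-dimensional and is spanned by standard basis vectors. So $f_t$ is a non-zero multiple of a unique $\varepsilon_{\lambda(t)}$, and both assertions follow. ∎

Next, we show that minimal resolutions exist in the situation that we need.

**Proposition 2.5.** *Let $K$ be an arrangement module over $\mathbb Z^n$. Assume that, for each $x$, there are only finitely many $y\le x$ with $K(y)\neq0$. Then $K$ has a minimal upset resolution. So does its pullback along the floor function $\mathbb R^n\to\mathbb Z^n$.*

*Proof.* Write $K^-(x)=\sum_{y<x}K(y)$. Only finitely many pairs $(K^-(x),K(x))$ occur. For each pair, choose a basis of a complement of the first space in the second. Denote by $B(x)$ the basis chosen for the pair at $x$.

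The set $\Lambda=\bigcup_xB(x)$ is finite. For $a\in\Lambda$, let $U_a$ be the upset generated by $\{x\mid a\in B(x)\}$. Define
$$\pi\colon F=\bigoplus_{a\in\Lambda}k[U_a]\longrightarrow K,\qquad \varepsilon_a\mapsto a.$$
If $a\in B(x)$, then $a\notin K^-(x)$, so $x$ is a minimal element of $U_a$. Conversely, every minimal element $x$ of $U_a$ satisfies $a\in B(x)$. Hence $\pi$ induces isomorphisms
$$F(x)/F^-(x)\xrightarrow{\ \sim\ }K(x)/K^-(x).\tag{2.1}$$

The modules $F$ and $K$ have the same support, and our assumption allows induction on $x$ in this support. By (2.1) and induction, $\pi$ is surjective.

Let $F'\subseteq F$ be any submodule mapped onto $K$. If $F'(y)=F(y)$ for all $y<x$, then $F'(x)\supseteq F^-(x)$, and (2.1) gives $F'(x)=F(x)$. Thus $F'=F$, and $\pi$ is minimal. Its kernel satisfies the assumptions of the proposition, so the construction can be repeated.

Pullback along the floor function is exact and sends upset modules to upset modules. Suppose that a submodule of the pullback of $F$ is mapped onto the pullback of $K$. By the previous paragraph, it contains $F(x)$ for every $x\in\mathbb Z^n$. These spaces generate the pullback of $F$, so minimality is preserved. ∎

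## 3. Periodic strings in $\mathbb Z^4$

In this section, we construct the positions of the generators of our module.

### 3.1. A family of directed graphs

We call a sequence of integers $v=(\alpha_1,\dots,\alpha_b)$ *laminar* if $1\le\alpha_i\le i$ for all $i$, and any two of the integer intervals $[\alpha_i,i]$ are nested or disjoint. We write $|v|=b$. For $b\ge1$, we put
$$\alpha(v)=\alpha_b\qquad\text{and}\qquad I(v)=[\alpha_b,b].$$
We write $u\preceq v$ if $u$ is a prefix of $v$, and $u\prec v$ if it is a proper prefix.

**Definition 3.1.** For $h\geq 1$, let $D_h$ be the directed graph whose vertices are the non-empty laminar sequences of length at most $h$. There is an arrow $u\to v$ if the following hold.

- We have $u\prec v$ and $I(u)\subseteq I(v)$.
- There is no $w$ with $u\prec w\prec v$ and $I(u)\subseteq I(w)$.

This graph is finite and has no directed cycles. By a *path*, we always mean a directed path.

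**Lemma 3.2.** *Let $v_0\to\cdots\to v_m$ be a path in $D_h$. If a vertex $u$ satisfies*
$$u\preceq v_m,\qquad |u|\ge|v_0|,\qquad \alpha(u)\le\alpha(v_0),$$
*then $u$ lies on this path.*

*Proof.* Otherwise, we have $v_i\prec u\prec v_{i+1}$ for some $i$. Both $I(u)$ and $I(v_i)$ contain $I(v_0)$, so they are nested. Since $|u|\in I(u)\setminus I(v_i)$, we have $I(v_i)\subseteq I(u)$. This contradicts the existence of the arrow $v_i\to v_{i+1}$. ∎

**Lemma 3.3.** *For all $m,q\ge1$, there is $h$ with the following property. Whenever the paths with $m$ vertices in $D_h$ are colored with $q$ colors, there is a path $v_0\to\cdots\to v_m$ such that $(v_0,\dots,v_{m-1})$ and $(v_1,\dots,v_m)$ have the same color.*

*Proof.* We first treat the case $m=1$, with $h=2^q$. Suppose that $c$ is a coloring of the vertices in which the ends of every arrow have different colors. We prove the following statement by induction on $j\ge0$.

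> $(*_j)$ Let $w$ be a laminar sequence, possibly empty, with $|w|+2^j\le h$. Let $C$ be a set of at most $j$ colors. Then there is a vertex $v\succ w$ such that $|v|\le|w|+2^j$, all entries of $v$ after position $|w|$ exceed $|w|$, and $c(v)\notin C$.

Put $w_0=w$. For $i=1,\dots,j$, apply $(*_{i-1})$ to the sequence $w_{i-1}$ and the set $\{c(w_1),\dots,c(w_{i-1})\}$, and call the resulting vertex $w_i$. Inductively, we have $|w_i|\le|w|+2^i-1$, so each of these applications is allowed.

Let $u$ be obtained from $w_j$ by appending the entry $|w|+1$. Its last interval is disjoint from the intervals of $w$ and contains all later intervals. Thus $u$ is laminar, and $|u|\le|w|+2^j$.

For $1\le i\le j$, we have $I(w_i)\subseteq I(u)$. Moreover, every $w'$ with $w_i\prec w'\prec u$ satisfies $\alpha(w')>|w_i|$. Therefore $w_i\to u$ is an arrow. It follows that $w_1,\dots,w_j,u$ have $j+1$ distinct colors. One of them has a color outside $C$, which proves $(*_j)$.

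Applying $(*_q)$ to the empty sequence and the set of all colors gives a contradiction. This settles the case $m=1$.

Now let $m\ge2$, and take $h$ that works for the pair $(m-1,2^q)$. Suppose that a coloring $c$ of the paths with $m$ vertices violates the assertion. For a path $\gamma$ with $m-1$ vertices, let $c'(\gamma)$ be the set of colors of all paths obtained by appending one vertex to the end of $\gamma$.

The coloring $c'$ uses at most $2^q$ colors. So there is a path $(v_0,\dots,v_{m-1})$ with
$$c'(v_0,\dots,v_{m-2})=c'(v_1,\dots,v_{m-1}).$$
The color $c(v_0,\dots,v_{m-1})$ belongs to the left-hand side. Hence it equals $c(v_1,\dots,v_m)$ for some arrow $v_{m-1}\to v_m$, a contradiction. ∎

### 3.2. Embedding into $\mathbb Z^4$

Order the vertices of $D_h$ lexicographically, with every sequence preceding its extensions. Let $L(v)$ be the position of $v$ in this order. Define $R(v)$ in the same way, using the reverse order on the entries and still placing every sequence before its extensions. Then
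$$u\preceq v\iff L(u)\le L(v)\ \text{ and }\ R(u)\le R(v).\tag{3.1}$$

For a vertex $v$ of $D_h$ and $i\in\{1,\dots,6\}$, define
$$g_h(v,i)=\bigl(z_h+6L(v)+i,\ \ R(v),\ \ -z_h-6|v|-i,\ \ \alpha(v)\bigr)\in\mathbb Z^4.\tag{3.2}$$
These points are distinct, and we call $i\in\mathbb Z/6\mathbb Z$ the *label* of $g_h(v,i)$. Let $G_h$ be the set of these points.

We choose the integers $z_1<z_2<\cdots$ to increase so rapidly that the following holds. For $h<h'$, every point of $G_{h'}$ has larger first coordinate and smaller third coordinate than every point of $G_h$. Finally, we put
$$G=\bigcup_{h\ge1}G_h.$$
Only finitely many points of $G$ lie below any given point, since the first coordinates tend to infinity.

**Definition 3.4.** A *string* of length $N$ is a sequence $g_1,\dots,g_N$ in $G$ satisfying the following conditions.

- (S1) The label of $g_t$ is $t$ modulo $6$.
- (S2) Every coordinate is weakly monotone in $t$. The first coordinate is strictly increasing, and the third is strictly decreasing.
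- (S3) The only points of $G$ below $g_1\vee g_N$ are $g_1,\dots,g_N$.

A string is *periodic* for a coloring $c$ of $\mathbb Z^4$ if
$$c(g_s\vee g_t)=c(g_{s+6}\vee g_{t+6})\qquad\text{for all }1\le s\le t\le N-6.$$

**Proposition 3.5.** *For all $q,N_0\ge1$, there is $h$ such that every coloring of $\mathbb Z^4$ with $q$ colors admits a periodic string of length at least $N_0$ contained in $G_h$.*

*Proof.* To a path $v_0\to\cdots\to v_m$ in $D_h$, we attach the sequence
$$g_{6j+i}=g_h(v_j,i)\qquad(0\le j\le m,\ 1\le i\le6)$$
of length $N=6(m+1)$. We first check that it is a string.

Condition (S1) is clear. Along an arrow, the numbers $L(v)$, $R(v)$ and $|v|$ strictly increase, while $\alpha(v)$ weakly decreases. This gives (S2).

For (S3), observe that
$$g_1\vee g_N=\bigl(z_h+6L(v_m)+6,\ \ R(v_m),\ \ -z_h-6|v_0|-1,\ \ \alpha(v_0)\bigr).$$
By the choice of the integers $z_h$, no point of $G\setminus G_h$ lies below this point. If $g_h(u,i)$ lies below it, then
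$$L(u)\le L(v_m),\qquad R(u)\le R(v_m),\qquad |u|\ge|v_0|,\qquad\alpha(u)\le\alpha(v_0).$$
By (3.1) and Lemma 3.2, the vertex $u$ lies on the path. This proves (S3).

Now choose $m\geq1$ with $6(m+1)\ge N_0$, and let $c$ be a coloring of $\mathbb Z^4$ with $q$ colors. Color each path with $m$ vertices by the array
$$\bigl(c(g_s\vee g_t)\bigr)_{1\le s\le t\le6m}$$
of its string. There are at most $q^{36m^2}$ such arrays, independently of $h$. Take $h$ as in Lemma 3.3 for this number of colors.

We obtain a path with $m+1$ vertices whose initial and final subpaths with $m$ vertices have the same array. This says exactly that its string is periodic. ∎

## 4. Non-termination of minimal resolutions

From now on, let $n\ge4$. We regard $\mathbb Z^4$ as a subset of $P$ by setting the remaining coordinates equal to zero.

### 4.1. Syzygies along a periodic string

**Definition 4.1.** A *hexagon* is a sequence of vectors $(a_t)_{t\in\mathbb Z}$ such that $a_{t+6}=a_t$ and the following hold.

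- (H1) The vectors span a three-dimensional space, and any three consecutive vectors form a basis of it.
- (H2) The vectors $a_t$ and $a_{t+3}$ are linearly independent for every $t$.

In a hexagon, $a_s$ and $a_t$ are linearly independent whenever $s\not\equiv t\pmod 6$.

**Example 4.2.** Let $e_1,e_2,e_3$ be the standard basis of $k^3$, and put
$$(a_1,\dots,a_6)=(e_1-e_2,\ \ e_3,\ \ e_1-e_3,\ \ e_2,\ \ e_1,\ \ e_2-e_3).$$
Any three cyclically consecutive vectors have determinant $\pm1$, and the six vectors have distinct supports. So this defines a hexagon over every field.

Fix a string $g_1,\dots,g_N$, and put $p=g_1\vee g_N$. For $0\le w<N$, we say that an arrangement module $K$ has *shape $w$* along this string if there is a hexagon $(a_t)$ such that
$$K(x)=\langle a_t\mid 1\le t\le N-w,\ \ g_t\vee g_{t+w}\le x\rangle\qquad\text{for all }x\le p.\tag{4.1}$$
In this case, we have $K(p)\ne0$.

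**Proposition 4.3.** *Suppose that $K$ has shape $w$, where $N-w\ge6$. Let $\pi\colon F=\bigoplus_{\lambda\in\Lambda}k[U_\lambda]\to K$ be a minimal upset cover. Assume that the string is periodic for the coloring $x\mapsto\{\lambda\mid x\in U_\lambda\}$. Then $\ker\pi$ has shape $w+3$.*

*Proof.* Write $x_t=g_t\vee g_{t+w}$ for $1\le t\le N-w$. By (S2), these points are pairwise incomparable, and each of their coordinates is monotone in $t$. Consequently,
$$J(x)=\{t\mid x_t\le x\}$$
is a set of consecutive integers for every $x$. Condition (S2) also gives
$$x_t\vee x_{t+3}=g_t\vee g_{t+w+3}.\tag{4.2}$$

We first determine the cover below $p$. By Lemma 2.4, each $x_t$ lies in $U_\lambda$ for a unique index $\lambda=\lambda(t)$. Periodicity implies $\lambda(t+6)=\lambda(t)$ whenever both sides are defined.

For $x\le p$, the map $\pi_x$ is the restriction of $\pi_p$. Since $K(x_t)=\langle a_t\rangle$, the vector $\pi_p(\varepsilon_{\lambda(t)})$ is a non-zero multiple of $a_t$. It follows that $\lambda(1),\dots,\lambda(6)$ are distinct.

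Rescaling the corresponding basis vectors, we obtain linearly independent vectors $u_1,\dots,u_6$. We extend their indices periodically to $\mathbb Z$. Then
$$\pi_p(u_t)=a_t\qquad\text{and}\qquad F(x)=\langle u_t\mid t\in J(x)\rangle\quad\text{for }x\le p.\tag{4.3}$$

Next, we construct a hexagon in the kernel. By (H1), there are unique scalars with
$$a_{t+3}=\beta_ta_t+\gamma_ta_{t+1}+\delta_ta_{t+2}.$$
Put
$$b_t=u_{t+3}-\beta_tu_t-\gamma_tu_{t+1}-\delta_tu_{t+2}.$$
Then $b_{t+6}=b_t$, and all these vectors lie in the three-dimensional space $\ker\pi_p$.

The coefficients of $u_{t+3},u_{t+4},u_{t+5}$ in $b_t,b_{t+1},b_{t+2}$ form a unitriangular matrix. Hence $(b_t)$ satisfies (H1).

The vector $b_{t+3}$ involves neither $u_{t+1}$ nor $u_{t+2}$. If it were proportional to $b_t$, we would have $\gamma_t=\delta_t=0$, contrary to (H2) for $(a_t)$. Thus $(b_t)$ is a hexagon.

Finally, let $x\le p$ and $r=|J(x)|$. By (4.1) and (4.3), we have
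$$\dim\ker\pi_x=\min(r,6)-\min(r,3).$$
The vectors $b_t$ with $t,t+3\in J(x)$ belong to $\ker\pi_x$. They are $\max(r-3,0)$ consecutive terms of a hexagon, so they span a space of the same dimension. By (4.2), we conclude that
$$\ker\pi_x=\langle b_t\mid1\le t\le N-w-3,\ \ g_t\vee g_{t+w+3}\le x\rangle,$$
as desired. ∎

### 4.2. Proof of Theorem 1.2

Let $(a_t)$ be the hexagon of Example 4.2. For $x\in P$, define
$$M(x)=\langle a_i\mid\text{some point of }G\text{ with label }i\text{ lies below }x\rangle\subseteq k^3.\tag{4.4}$$
This is an arrangement module, and hence it is tame.

(a) Over $\mathbb Z^n$, the module $M$ satisfies the assumption of Proposition 2.5, since only finitely many points of $G$ lie below any given point. The module over $\mathbb R^n$ is its pullback along the floor function. So the assertion follows from Proposition 2.5.

(b) Suppose that $(\pi_j\colon F_j\to K_j)_j$ is a minimal upset resolution of $M$ with $K_{\ell+1}=0$. Color each point of $\mathbb Z^4$ by the set of those summands of $F_0,\dots,F_\ell$ whose upsets contain it. This is a finite coloring. By Proposition 3.5, it admits a periodic string of length $N\ge3\ell+6$. This string is periodic for the coloring defined by each individual $F_j$ as well.

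By (S1) and (S3), the module $K_0=M$ has shape $0$ along this string. For $0\le j\le\ell$, we have $N-3j\ge6$. So repeated application of Proposition 4.3 shows that $K_j$ has shape $3j$ for every $j\le\ell+1$. In particular, $K_{\ell+1}\ne0$, a contradiction. ∎

### 4.3. Consequences

We first observe that a larger supply of summands does not help. We extend Definition 2.2 verbatim to finite direct sums of indicator modules of convex sets. These include all interval modules.

**Corollary 4.4.** *The module $M$ has no finite minimal resolution by finite direct sums of indicator modules of convex sets.*

*Proof.* By Theorem 1.2 and induction along the resolution, it suffices to prove the following. If $\pi\colon\bigoplus_\lambda k[I_\lambda]\to K$ is a minimal cover of an arrangement module, then every $I_\lambda$ is an upset.

Let $U_\lambda\subseteq I_\lambda$ be the set of points at which $k[I_\lambda]\to K$ is non-zero. The structure maps of $K$ are injective, so naturality shows that $U_\lambda$ is an upset of $P$. Thus $\bigoplus_\lambda k[U_\lambda]$ is a tame submodule which is mapped onto $K$. Minimality gives $I_\lambda=U_\lambda$. ∎

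Let $M^\vee$ be the Matlis dual of $M$, given by $M^\vee(x)=\operatorname{Hom}_k(M(-x),k)$. It is again tame.

**Corollary 4.5.** *There is no exact sequence*
$$0\to M^\vee\to E^0\to\cdots\to E^\ell\to0$$
*in which each $E^j$ is a finite direct sum of indicator modules of downsets and is an essential extension of the image of the preceding map.*

*Proof.* Matlis duality is exact on pointwise finite dimensional modules, and it exchanges downsets and upsets. It turns an essential inclusion into a surjection which is not surjective on any proper submodule. So the dual of such a sequence would be a finite minimal upset resolution of $M$. ∎

By Remark 2.3, Theorem 1.2 and Corollary 4.5 disprove both parts of Conjecture 1.1 for $n\ge4$.

The obstruction is also visible for finitely presented modules. Let $M_h$ be defined by (4.4), with $G_h$ in place of $G$. It is finitely presented, because it is a finitely generated submodule of a free module of rank three.

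**Corollary 4.6.** *The modules $M_h$ have finite upset resolutions whose total number of summands is bounded independently of $h$. On the other hand, for every $r$, there is $h$ such that every finite minimal upset resolution of $M_h$ has more than $r$ summands.*

*Proof.* Each $M_h$ is a pullback of the same module $S\mapsto\langle a_i\mid i\in S\rangle$ over the Boolean lattice of subsets of $\{1,\dots,6\}$. Pulling back a fixed finite projective resolution gives the first assertion.

A finite minimal resolution with at most $r$ summands has length less than $r$, and it defines a coloring with at most $2^r$ colors. Take $h$ from Proposition 3.5 with $q=2^r$ and $N_0=3r+6$. The module $M_h$ has shape $0$ along every string in $G_h$, so the proof of Theorem 1.2(b) gives a contradiction. ∎

**Remark 4.7.** We do not decide Conjecture 1.1 for $n=2,3$. Also, the real module $M$ has infinitely many isolated generators, so it is not semialgebraic. The versions of the conjecture restricted to semialgebraic or piecewise linear modules are therefore not settled here. For those classes, Corollary 4.6 shows that the size of a smallest finite minimal resolution cannot be bounded in terms of the encoding module over a finite poset.
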